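\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\pred}{\mathsf{Pred}}
\newcommand{\A}{\mathcal{A}}

\title{A Simpler Proof for Near-Linear-Time Scheduling\\ with Communication Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study makespan minimization for $n$ unit jobs with $m$ precedence
constraints on identical machines, where jobs may be duplicated and sending a
result to another machine takes time $\rho$. Liu, Purohit, Svitkina, Vee and
Wang [STACS 2022] showed that the $O(\ln\rho/\ln\ln\rho)$ approximation factor
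of Lep\`ere and Rapine can be reached in near-linear time. We give a short,
self-contained proof of their theorem. Their main subroutine, which combines
sketching, bucketing, sampling and pruning, is replaced by two deterministic
loops and one potential function. The running time improves to
$O(n+m\ln n+m(\ln\rho/\ln\ln\rho)^2)$.
\end{abstract}

\section{Introduction}

When a computation is spread over several machines, a machine that needs an
intermediate result can either wait for it or compute it again. A scheduler has
to balance these two costs, and on large inputs it has little more time to do so
than it takes to read the input. A near-linear time approximation algorithm for
this task is known~\cite{LPSVW}, but it rests on several interacting randomized
procedures. This leads to the following question.

\begin{quote}
\emph{How much machinery does near-linear time scheduling with communication
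delay require?}
\end{quote}

The problem we consider is
$P\mid\text{duplication},\text{prec},p_j=1,c\mid C_{\max}$. A directed acyclic
graph (DAG) with $n$ vertices and $m$ edges describes unit jobs and their
dependencies. The jobs run on $M$ identical machines, each job may run more than
once, and a result needs $\rho$ time units to reach another machine. Let $\opt$
be the optimal makespan.

Lep\`ere and Rapine~\cite{LR} find a schedule of length
$O(\ln\rho/\ln\ln\rho)\cdot(\opt+\rho)$ in polynomial time. The main theorem of
Liu, Purohit, Svitkina, Vee and Wang~\cite{LPSVW} is that, with high
probability, such a schedule can be found in time
\begin{equation}\label{eq:old}
O\!\left(n\ln M+\frac{m\ln^3 n\,\ln\rho}{\ln\ln\rho}\right).
\end{equation}
We give a simpler proof of this theorem, in a stronger form.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, with high probability, runs in time
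\[
O\!\left(n+m\ln n+m\Big(\frac{\ln\rho}{\ln\ln\rho}\Big)^{2}\right)
\]
and returns a feasible schedule of makespan
$O(\ln\rho/\ln\ln\rho)\cdot(\opt+\rho)$. In particular, it is an
$O(\ln\rho/\ln\ln\rho)$-approximation algorithm when $\opt\ge\rho$.
\end{theorem}

The only nontrivial case is $\rho\le n$. There our running time is
$O(n+m\ln n\ln\rho/\ln\ln\rho)$, which removes a factor $\ln M$ from the first
term of~\eqref{eq:old} and a factor $\ln^2n$ from the second. The only outside
result used in the proof is Hoeffding's inequality.

\subsection{Related Work}

Papadimitriou and Yannakakis~\cite{PY} gave a $2$-approximation for scheduling
with duplication on unboundedly many machines, and Lep\`ere and Rapine~\cite{LR}
treated a given number of machines. Polylogarithmic guarantees were later
obtained for related machines~\cite{MRSSV}, for schedules without
duplication~\cite{DKRTZ,MRSSV}, and for non-uniform delays~\cite{RSY}. These
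later algorithms solve linear programs and do not aim at near-linear time.

The closest work is~\cite{LPSVW}, and we know of no other proof of its main
theorem. We keep the outer structure of~\cite{LR,LPSVW}. The division into small
subgraphs, the two lower bounds on $\opt$, and the rule of duplicating a set
only when enough of it is new are due to Lep\`ere and Rapine. From Liu et al.\
we take the observation that approximate ancestor counts suffice for the
division, the traversal that examines each vertex at most twice, the need to
account for edges as well as vertices, and the terms \emph{fresh} and
\emph{stale}.

Our other tools also have precedents. Levels with geometrically growing
capacities come from the logarithmic method of Bentley and Saxe~\cite{BS}, and
our stopping rule resembles Awerbuch's ball growing~\cite{Awe}. Bender, Fineman,
Gilbert and Tarjan~\cite{BFGT} combine vertex levels with truncated backward
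searches to detect cycles incrementally. Estimating reachability counts by
propagating random labels is due to Cohen~\cite{Coh}, and doing so with ORs of
random bit vectors follows~\cite{FM,PGF}.

\subsection{Technical Contributions}

Most of the proof in~\cite{LPSVW} concerns \emph{small} subgraphs, in which
every vertex has $O(\rho)$ ancestors. To find each batch of jobs, it sketches
the vertex and edge counts of all ancestor sets, buckets the vertices, samples
from each bucket until it sees a long run of stale vertices, prunes with new
sketches, and repeats. Our contribution is a deterministic algorithm for small
subgraphs that needs none of these steps.

\begin{itemize}
\item \textbf{Building all rounds at once.} We insert the vertices one by one
and let jobs move to earlier rounds. Every search, including an unsuccessful
one, is paid for by jobs that move.
\item \textbf{A single weight.} One vertex weight bounds both machine load and
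search time, so vertices and edges need no separate treatment.
\item \textbf{Splitting rounds.} The insertions create slightly too many copies.
One greedy pass removes the excess by splitting each round in two.
\end{itemize}

Randomness is needed only to cut the input into small subgraphs. For this, an
elementary threshold test takes the place of count-distinct sketches.

\subsection{Organization}

Sections~\ref{sec:prelim} and~\ref{sec:overview} give definitions and an
overview. Section~\ref{sec:test} presents the threshold test, and
Section~\ref{sec:small} contains the main argument, for small subgraphs.
Section~\ref{sec:general} proves Theorem~\ref{thm:main}.

\section{Problem Definition and Preliminaries}\label{sec:prelim}

The input consists of a DAG $G=(V,E)$ with $n=|V|\ge2$ and $m=|E|$, and integers
$M\ge1$ and $\rho\ge2$. A schedule gives each of the $M$ machines at most one
job in each time slot $1,2,\dots$, and runs every job at least once. It is
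\emph{feasible} if, whenever $(u,v)\in E$ and a copy of $v$ runs in slot $t$,
some copy of $u$ runs on the same machine before slot $t$ or on another machine
before slot $t-\rho$. The \emph{makespan} is the last slot used. Since every job
must run, $\opt\ge n/M$.

If $\rho>n$, running the jobs on one machine in topological order gives makespan
$n<\rho$, and Theorem~\ref{thm:main} holds. So we assume $\rho\le n$.

We work on a word RAM that can draw a random word in constant time. ``With high
probability'' means with probability at least $1-n^{-\alpha}$, where
$\alpha\ge1$ is an arbitrary constant fixed in advance. Logarithms inside
$O(\cdot)$ are read as at least $1$.

For a DAG $H$, let $\pred_H(v)$ be the set of immediate predecessors of $v$. Let
$\A_H(v)$ be the set of \emph{ancestors} of $v$, meaning the vertices with a
directed path to $v$ in $H$, including $v$. Put
\[
s=12\rho,\qquad K=\text{the least positive integer with }K^K>s^2 .
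\]
Then $K\ge5$ and $(K-1)\ln(K-1)\le2\ln s$, so $K=O(\ln\rho/\ln\ln\rho)$.

\begin{table}[htb]
\centering
\begin{tabular}{cl}
\toprule
Symbol & Meaning\\
\midrule
$n,\ m,\ M,\ \rho$ & numbers of jobs, edges and machines, and the delay\\
$\pred_H(v),\ \A_H(v)$ & predecessors and ancestors of $v$ in $H$\\
$s$ & bound on the number of ancestors in a small subgraph\\
$K$ & number of levels, and ratio between consecutive capacities\\
$w(u),\ h(u)$ & weight and current height of $u$ (Section~\ref{sec:small})\\
$C(v),\ \ell(v)$ & cluster of $v$ and its level (Section~\ref{sec:small})\\
\bottomrule
\end{tabular}
\caption{Notation.}
\end{table}

We describe schedules without naming machines, as follows.

\begin{definition}
A \emph{piece} is a nonempty set of vertices, and a \emph{batch} is a nonempty
list of pieces. A \emph{plan} for a DAG is a sequence of batches such that every
vertex lies in some piece, and every predecessor of a vertex of a piece $P$ lies
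in $P$ or in a piece of an earlier batch. The \emph{work} of a batch or plan is
the sum of the sizes of its pieces.
\end{definition}

Running each piece on one machine and pausing between batches turns a plan into
a schedule. The routine proof is in Appendix~\ref{app:pack}.

\begin{lemma}\label{lem:pack}
A plan for $G$ with $b$ batches and work $W$ can be turned into a feasible
schedule in time $O(n+m+W)$. If all pieces have size at most $s$, the makespan
is at most $W/M+b(s+\rho)$.
\end{lemma}

\section{Technical Overview}\label{sec:overview}

\paragraph{The earlier approach.}
Lep\`ere and Rapine repeatedly remove the vertices that have $O(\rho)$ remaining
ancestors. Each such phase, except the last, accounts for $\rho$ time in the
optimal schedule. It is therefore enough to schedule each phase in $O(K)$
batches, with $O(K)$ copies per job on average.

Both~\cite{LR} and~\cite{LPSVW} construct the batches in order of execution.
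They add ancestor sets to a batch until every remaining ancestor set is mostly
covered. The expensive part is making sure that this point has been reached,
because inspecting a mostly covered set takes time and schedules nothing.

\paragraph{Inserting vertices.}
We never have to certify that a batch is complete. We keep $K$ rounds open and
call them levels, with level $K$ executed first and level $1$ last. A new vertex
tries levels $1,2,\dots$ in turn. At level $i$ it must bring along those
ancestors that no higher level computes, and it is accepted if this
\emph{cluster} weighs less than $K^i$. If it is accepted at level $i$, its
rejection at level $i-1$ has exhibited jobs of weight at least $K^{i-1}$, all of
which now move up. They pay for the search and for the cluster at a rate of $K$
per unit of weight. A job moves up at most $K$ times, so it pays at most $K^2$
per unit of weight in total.

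\paragraph{Reducing duplication.}
An overhead of $K^2$ is acceptable for the running time, but the machine load
allows only $O(K)$. We therefore give each level two batches. A cluster goes
into the first if at least a $1/K$ fraction of it is new. Otherwise only its new
part is kept, and that part goes into the second. Either kind of batch
contributes $O(K)$ copies per job overall.

\section{Testing the Number of Ancestors}\label{sec:test}

Let $r=\lceil8(\alpha+2)\ln n\rceil$, and let $p$ be the power of two with
$1/(8\rho)<p\le1/(4\rho)$. A \emph{label} is a vector of $r$ independent bits,
each equal to $1$ with probability $p$. It can be drawn in $O(r)$ time.

Given a subgraph $F$ of $G$, assign independent labels $x(u)$ to its vertices.
Let $y(v)$ be the coordinatewise OR of $x(u)$ over
$u\in\A_F(v)\setminus\{v\}$, an empty OR being zero. We say that $v$
\emph{passes} if $y(v)$ has at most $r/2$ ones, and that it \emph{fails}
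otherwise. Whatever the labels are, all sources of $F$ pass, and all ancestors
of a passing vertex pass.

\begin{lemma}\label{lem:test}
With probability at least $1-n^{-\alpha-1}$, every passing vertex has at most
$s$ ancestors in $F$, and every failing vertex has more than $\rho$.
\end{lemma}

\begin{proof}
Hoeffding's inequality~\cite{Hoe} states that a binomial variable $Y$ with $r$
trials satisfies $\Pr[Y\ge\mathbb{E}Y+t]\le e^{-2t^2/r}$ and
$\Pr[Y\le\mathbb{E}Y-t]\le e^{-2t^2/r}$ for $t\ge0$.

If $v$ has $a$ ancestors, the number of ones in $y(v)$ is binomial with $r$
trials and success probability $q=1-(1-p)^{a-1}$. For $a\le\rho$ we have
$q\le p\rho\le1/4$. For $a>s$ we have $q\ge1-e^{-ps}>1-e^{-3/2}>3/4$. In either
case $v$ violates the claim only after a one-sided deviation of at least $r/4$,
which has probability at most $e^{-r/8}\le n^{-\alpha-2}$. Take a union bound
over $v$.
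\end{proof}

\section{Scheduling Small Subgraphs Deterministically}\label{sec:small}

\begin{definition}
A subgraph $H$ of $G$ is \emph{small} if $|\A_H(v)|\le s$ for every vertex $v$
of $H$.
\end{definition}

Fix a small subgraph $H=(V_H,E_H)$ with $n_H\ge1$ vertices and $m_H$ edges.
Define
\[
d=1+\lceil m_H/n_H\rceil,\qquad
w(u)=1+\frac{|\pred_H(u)|}{d},\qquad
w(X)=\sum_{u\in X}w(u).
\]
Dividing the in-degrees by $d$ keeps the total weight proportional to the number
of jobs:
\begin{equation}\label{eq:weights}
w(V_H)=n_H+m_H/d\le2n_H,\qquad d\,n_H\le2n_H+m_H .
\end{equation}
An implementation stores the integers $d\,w(u)$.

\subsection{Clustering and Batching Algorithms}

Algorithm~\ref{alg:cluster} gives each vertex $v$ a \emph{cluster} $C(v)$ with a
\emph{level} $\ell(v)$. It maintains a \emph{height} $h(u)$ for every vertex
$u$. In terms of the current heights, let
\[
X_i(v)=\{u\in V_H:\text{$H$ has a path from $u$ to $v$ whose vertices all have
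height at most $i$}\},
\]
where a path may consist of a single vertex. Algorithm~\ref{alg:batch} then
turns the clusters into a plan.

\begin{algorithm}[htb]
\DontPrintSemicolon
\caption{FindClusters$(H)$}\label{alg:cluster}
$h(u)\gets0$ for all $u\in V_H$\;
\For{each $v\in V_H$ in topological order}{
  $\ell(v)\gets$ the least $i\in\{1,\dots,K\}$ with $w(X_i(v))<K^i$\label{ln:level}\;
  $C(v)\gets X_{\ell(v)}(v)$\;
  $h(u)\gets\ell(v)$ for all $u\in C(v)$\label{ln:raise}\;
}
\end{algorithm}

\begin{algorithm}[htb]
\DontPrintSemicolon
\caption{MakeBatches$(C,\ell)$}\label{alg:batch}
$D\gets\varnothing$, and let $B_i,B_i'$ be empty lists for $i=1,\dots,K$\;
\For{each $v\in V_H$ in nonincreasing order of $\ell(v)$}{
  \eIf{$|C(v)\setminus D|\ge|C(v)|/K$}{
    append $C(v)$ to $B_{\ell(v)}$ and set $D\gets D\cup C(v)$
    \tcp*{fresh cluster}
  }{
    append $C(v)\setminus D$ to $B'_{\ell(v)}$ \tcp*{stale cluster}
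  }
}
\Return $B_K,B_K',B_{K-1},B_{K-1}',\dots,B_1,B_1'$, omitting empty sets and
empty lists\;
\end{algorithm}

\subsection{Analysis}

\subsubsection{Quality of the Plan}

\begin{lemma}\label{lem:cluster}
Line~\ref{ln:level} of Algorithm~\ref{alg:cluster} always finds a level, and the
clusters have the following properties.
\begin{enumerate}
\item[(a)] $v\in C(v)\subseteq\A_H(v)$.
\item[(b)] Every predecessor in $H$ of a vertex of $C(v)$ lies in $C(v)$ or in a
cluster of level greater than $\ell(v)$.
\item[(c)] $\sum_v|C(v)|\le\sum_vK^{\ell(v)}\le2K^2n_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the start of the iteration for $v$, and write $X_i$ for $X_i(v)$ at
that moment. So far only ancestors of earlier vertices have changed height.
Hence $h(v)=0$, and
\[
v\in X_0\subseteq X_1\subseteq\dots\subseteq X_K\subseteq\A_H(v).
\]
As $H$ is small, $w(u)\le1+|\pred_H(u)|\le s$ for all $u$, so
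$w(X_K)\le s^2<K^K$. Thus $\ell=\ell(v)$ exists, and (a) holds.

For (b), let $z\notin X_\ell$ be a predecessor of a vertex of $X_\ell$. Then
$h(z)>\ell$, by the definition of $X_\ell$. A vertex receives a positive height
only by belonging to a cluster of that level.

For (c), the first inequality follows from $|C(v)|\le w(C(v))<K^{\ell}$. For the
second, note that
\[
w(X_{\ell-1})\ge K^{\ell-1}.
\]
This holds by the minimality of $\ell$ if $\ell\ge2$, and because $v\in X_0$ if
$\ell=1$. Line~\ref{ln:raise} lowers no height, since all heights in $X_\ell$
are at most $\ell$, and it raises every height in $X_{\ell-1}$ by at least one.
So the potential
\[
\Phi=\sum_{u\in V_H}w(u)h(u)
\]
grows by at least $K^{\ell(v)-1}$ in this iteration. It starts at $0$ and never
exceeds $K\,w(V_H)\le2Kn_H$. Therefore $\sum_vK^{\ell(v)-1}\le2Kn_H$.
\end{proof}

\begin{lemma}\label{lem:batch}
Algorithm~\ref{alg:batch} returns a plan for $H$ with at most $2K$ batches, work
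at most $3Kn_H$, and pieces of size at most $s$.
\end{lemma}

\begin{proof}
While clusters of level $i$ are being handled, every vertex of $D$ appears in
one of $B_K,\dots,B_i$, and these all precede $B_i'$. Consequently,
\begin{equation}\label{eq:done}
\text{every vertex of a cluster of level $i$ appears in $B_i'$ or in an earlier
batch.}
\end{equation}
Since $v\in C(v)$, every vertex appears somewhere. Now let $P$ be the piece made
from a cluster $C(v)$ of level $i$, and let $z\notin P$ be a predecessor of a
vertex of $P$. If $z\notin C(v)$, then $z$ appears before $B_i$, by
Lemma~\ref{lem:cluster}(b) and~\eqref{eq:done}. If $z\in C(v)$, then the cluster
was stale and $z$ was in $D$, so $P$ belongs to $B_i'$ and $z$ appears before
$B_i'$. Hence the output is a plan. It has at most $2K$ batches, and its pieces
have size at most $s$ by Lemma~\ref{lem:cluster}(a).

A fresh cluster adds at least a $1/K$ fraction of its size to $|D|$, and
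$|D|\le n_H$. So fresh clusters contribute work at most $Kn_H$. A stale cluster
contributes less than a $1/K$ fraction of its size. By
Lemma~\ref{lem:cluster}(c), stale clusters contribute at most $2Kn_H$.
\end{proof}

\subsubsection{Running Time}

\begin{lemma}\label{lem:smalltime}
Algorithms~\ref{alg:cluster} and~\ref{alg:batch} can be implemented in time
$O(K^2(n_H+m_H))$.
\end{lemma}

\begin{proof}
To test whether $w(X_i(v))<K^i$, search backward from $v$, entering only
vertices of height at most $i$. Add the weight of each vertex to a running total
when it is first entered, before scanning its predecessors, and stop as soon as
the total reaches $K^i$. If it never does, the search has listed $X_i(v)$.

Scanning $u$ takes time $O(1+|\pred_H(u)|)=O(d\,w(u))$, and the scanned vertices
have total weight less than $K^i$. So the test takes time $O(dK^i)$, including
the erasure of its marks. The tests for $i=1,\dots,\ell(v)$ together take time
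$O(dK^{\ell(v)})$. By Lemma~\ref{lem:cluster}(c) and~\eqref{eq:weights}, the sum
over $v$ is $O(dK^2n_H)=O(K^2(n_H+m_H))$. The topological order takes linear
time.

Algorithm~\ref{alg:batch} groups the clusters by level and stores $D$ as a
Boolean array. It takes time $O(K+\sum_v|C(v)|)=O(K^2n_H)$.
\end{proof}

\section{Scheduling General Graphs}\label{sec:general}

Algorithm~\ref{alg:main} uses the test of Section~\ref{sec:test} to remove one
small subgraph in each \emph{phase}. Isolated vertices are set aside only so
that they cost constant time each.

\begin{algorithm}[htb]
\DontPrintSemicolon
\caption{Schedule$(G)$}\label{alg:main}
start the plan with one batch holding the isolated vertices, if any, as
singleton pieces\;
$G_1\gets G$ without its isolated vertices\;
\For{$j=1,2,\dots$ as long as $G_j$ is nonempty}{
  $V_j\gets$ the vertices that pass the test in $G_j$, with new independent
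  labels\;
  $H_j\gets G[V_j]$ and $G_{j+1}\gets G_j-V_j$\;
  append the plan that Algorithms~\ref{alg:cluster} and~\ref{alg:batch} produce
  for $H_j$\;
}
\Return the schedule obtained from the plan by Lemma~\ref{lem:pack}\;
\end{algorithm}

Let $L$ be the number of phases. Sources always pass, so $L\le n$. Ancestors of
passing vertices pass, so all predecessors in $G$ of a vertex of $V_j$ lie in
$V_1\cup\dots\cup V_j$. Concatenating the plans therefore gives a plan for $G$.

Call the partition $V_1,\dots,V_L$ \emph{good} if, for every $j$, the subgraph
$H_j$ is small and every vertex of $G_{j+1}$ has more than $\rho$ ancestors in
$G_j$. The labels of phase $j$ are independent of $G_j$. By
Lemma~\ref{lem:test} and a union bound over at most $n$ phases, the partition is
good with probability at least $1-n^{-\alpha}$.

\subsection{Quality of the Schedule}

The following lower bound is the one used in~\cite{LR,LPSVW}. We include a
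proof.

\begin{lemma}\label{lem:lower}
If the partition is good, then $L\rho\le\opt+\rho$.
\end{lemma}

\begin{proof}
Fix a feasible schedule. We show by induction on $j$ that no copy of a vertex of
$G_j$ runs in the first $(j-1)\rho$ slots. The case $j=L$ gives the lemma, which
is trivial if $L=0$.

There is nothing to prove for $j=1$. Assume the claim for $j$, and suppose that
a copy of a vertex $v$ of $G_{j+1}$ runs in the first $j\rho$ slots. No copy in
those slots can receive the result of a vertex of $G_j$ from another machine,
since that result would have been computed before slot $(j-1)\rho$. Following
the edges of $G_j$ backward from $v$, we find that all of $\A_{G_j}(v)$ runs on
one machine in slots $(j-1)\rho+1,\dots,j\rho$. This puts more than $\rho$ jobs
into $\rho$ slots, a contradiction.
\end{proof}

\begin{lemma}\label{lem:quality}
If the partition is good, Algorithm~\ref{alg:main} returns a feasible schedule
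of makespan at most $29K(\opt+\rho)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:batch}, the plan has at most $2KL+1$ batches, work at most
$3Kn$, and pieces of size at most $s=12\rho$. By Lemmas~\ref{lem:pack}
and~\ref{lem:lower}, together with $n/M\le\opt$ and $K\ge5$, the makespan is at
most
\[
\frac{3Kn}{M}+13\rho(2KL+1)
\le3K\,\opt+26K(\opt+\rho)+13\rho
\le29K(\opt+\rho).\qedhere
\]
\end{proof}

\subsection{Running Time of the Main Algorithm}

It remains to carry out the phases without reading all of $G_j$ each time. We
use the traversal of~\cite{LPSVW}.

\begin{lemma}\label{lem:phasetime}
The subgraphs $H_1,\dots,H_L$ can be computed in total time $O(n+m\ln n)$.
\end{lemma}

\begin{proof}
For each vertex, maintain the number of its predecessors not yet placed in any
$V_i$. Phase $j$ starts with a queue holding the sources of $G_j$. To
\emph{examine} a vertex $v$ from the queue, compute
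\[
y(v)=\bigvee_{u\in\pred_{G_j}(v)}\big(x(u)\vee y(u)\big).
\]
If $v$ passes, place it in $V_j$, draw $x(v)$, decrement the counters of its
successors, and enqueue those whose counter reaches zero.

Since ancestors of passing vertices pass, induction in topological order shows
that a vertex of $G_j$ is examined exactly when all its predecessors in $G_j$
pass. So the procedure finds exactly the passing vertices, and the labels it
leaves undrawn are never needed. The vertices that are examined and fail are
exactly the sources of $G_{j+1}$. They form the next initial queue, and they
pass in the next phase.

Each vertex $v$ is thus examined at most twice overall, in time
$O(r(1+|\pred_G(v)|))$ each. Updating the counters and listing the edges of the
subgraphs $H_j$ take linear time in total. Finally, $r=O(\ln n)$, and $G_1$ has
at most $2m$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
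With probability at least $1-n^{-\alpha}$ the partition is good, and then
Lemma~\ref{lem:quality} bounds the makespan. Computing the partition takes time
$O(n+m\ln n)$ by Lemma~\ref{lem:phasetime}. The subgraphs $H_j$ have at most
$2m$ vertices and $m$ edges in total, so their plans take time $O(K^2m)$ by
Lemma~\ref{lem:smalltime}. The whole plan has work at most $n+6Km$, so
Lemma~\ref{lem:pack} converts it in time $O(n+Km)$. The total is
$O(n+m\ln n+K^2m)$, and $K=O(\ln\rho/\ln\ln\rho)$.
\end{proof}

\paragraph{Remark.}
Section~\ref{sec:small} uses smallness only to bound the sizes of the pieces and
to ensure that line~\ref{ln:level} of Algorithm~\ref{alg:cluster} finds a level.
If that line ever finds none, we may stop and return the one-machine schedule.
The last $K$ searches then cost $O(Km)$ time. With this rule, feasibility and
the time bound hold for every outcome of the labels, and only the bound on the
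makespan is probabilistic.

\appendix
\section{Assigning Pieces to Machines}\label{app:pack}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
First record, for each vertex, the pieces that contain it. One pass over $G$ in
topological order then rewrites every piece as a topologically sorted list. This
takes time $O(n+m+W)$.

Consider a batch of work $Z$. Give its pieces to the first machine until that
machine has load at least $Z/M$, then continue with the second machine, and so
on. If $M$ machines reach this load, no piece is left, so $M$ machines suffice.
All machines start the batch together and run their pieces one after another.
When the last one finishes, all stay idle for $\rho$ slots, and then the next
batch starts. The assignment takes time $O(Z)$.

Each predecessor of a job runs either earlier in the same piece or in an earlier
batch, which is followed by $\rho$ idle slots. So the schedule is feasible. If
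the pieces have size at most $s$, every load in the batch is less than $Z/M+s$,
and the batch and its pause last at most $Z/M+s+\rho$. Summing over the batches
gives $W/M+b(s+\rho)$.
\end{proof}

\end{document}
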